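\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Var}{\mathrm{Var}}

\title{A Short Proof of the Quantitative Mordell Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the explicit uniform Mordell bound of Yu--Yuan--Zhou, with $g^7$ in place of $g^8$. Their hyperbolic and spectral estimates are replaced by a statement about embedded discs, which is proved by cutting a Riemann surface along the level sets of a harmonic function. Part I contains the arithmetic argument and Part II the analytic one.
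\end{abstract}

\tableofcontents

\section{Introduction}

A curve of genus $g\ge2$ over a number field has finitely many rational points, by Faltings \cite{Fal83}. Vojta's proof of this theorem \cite{Voj91}, together with the work of Dimitrov--Gao--Habegger \cite{DGH} and K\"uhne \cite{Kuh}, bounds their number in terms of $g$ and the Mordell--Weil rank. Yu--Yuan--Zhou \cite{YYZ} made the bound explicit; see \cite{YuanICM} for a survey. Wilms \cite{Wil26} has since simplified and sharpened one of their analytic estimates, the absolute lower bound for Zhang's $\varphi$-invariant. We know of no other simplification of their proof.

\subsection{Main theorem}

Put
$$b(g)=\min\left\{1+\frac{5}{4\sqrt g},\ 1+\frac{3\log g}{g}\right\}.$$

\begin{thm}[Theorem \ref{main}]\label{main intro}
Let $C$ be a curve of genus $g\ge2$ over a field $K$ of characteristic $0$, with Jacobian $J$. If $\alpha$ is a line bundle of degree $1$ on $C$ and $\Lambda\subset J(K)$ is a subgroup of finite rank, then
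$$\#((C(K)-\alpha)\cap\Lambda)\le 10^{13}g^7\, b(g)^{\rk(\Lambda)}.$$
\end{thm}

The main theorem of \cite{YYZ} is this statement with $g^8$. We use no result of that paper, but we keep its strategy. One proves a Vojta inequality and a Bogomolov inequality over number fields, with errors measured by the admissible volume $\bar\omega_a^2$. To do so, one bounds each local error by the local $\varphi$-invariant.

Besides the foundations of height theory, we quote four theorems: the inequalities of Cinkir and of Wilms for the $\varphi$-invariant, Yuan's arithmetic Siu inequality, and Dyson's lemma. They are stated in \S\ref{quoted}. All four are also quoted in \cite{YYZ}.

\subsection{Embedded discs}

A \emph{disc at a point $P$} of a Riemann surface is an open neighborhood of $P$ with a biholomorphism $z$ onto $\{|z|<1\}$ such that $z(P)=0$.

\begin{thm}[Lemma \ref{energy}(2), Theorem \ref{disc}]\label{disc intro}
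Let $X$ be a compact Riemann surface of genus $g\ge2$. Then $\varphi(X)\ge1/2$, and at every $P\in X$ there is a disc with
$$\log\|dz(P)\|_{\mathrm{Ar}}\le 5000\,g^3\varphi(X).$$
\end{thm}

The inequality $\varphi(X)\ge1/2$ is due to Wilms \cite{Wil26}, and we include his argument. The existence of the disc is the main new point. Given the disc, Jensen's formula bounds sums of Green functions and Cauchy's inequality bounds derivatives of sections. This replaces all of Part II of \cite{YYZ}: no hyperbolic metric, collar, eigenvalue or heat kernel is needed.

To find the disc, consider the difference $u=G(P,\cdot)-G(Q,\cdot)$ of two Green functions. It has at most $2g$ critical values. Above the largest one the surface is a disc, and between consecutive ones it is a union of flat cylinders; this is the decomposition studied by Giddings--Wolpert \cite{GW}. We show that a long cylinder forces $\varphi(X)$ to be large. The distinction between a separating and a non-separating case, and the use of cutoff functions to bound $\varphi(X)$ from below, follow the treatment of short geodesics in \cite{YYZ}.

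\subsection{Height inequalities and sphere packing}

Our Vojta inequality (Theorem \ref{vojta}) is proved by Yuan's version \cite{YuanVojta} of Vojta's method, as in \cite{YYZ}. We pull the line bundle back from the Jacobian. Positivity then replaces the computation of its arithmetic self-intersection, and the local frames are explicit. The argument is also insensitive to a sign, so it bounds the absolute value of the cosine of the angle between two points.

Our Bogomolov inequality (Theorem \ref{bogomolov}) comes from averaging Mumford's identity over pairs of points, following Looper--Silverman--Wilms \cite{LSW}. Its application to truncated cones is an idea of \cite{YYZ}.

A single greedy selection then treats medium and large points together. It produces vectors that are nearly orthogonal, because our Vojta inequality is two-sided. For such vectors the elementary rank argument of Welch \cite{Wel} and Alon \cite{Alon} can replace the Kabatjanski\u\i--Leven\v ste\u\i n bound and the estimates for zeros of orthogonal polynomials used in \cite{YYZ}.

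\subsection{Notation and terminology}

Curves are smooth, projective and geometrically connected, and line bundles are written additively. We fix
$$\varepsilon=\frac{1.005}{\sqrt g},\qquad V=10^5g^3,\qquad n=10^5g^5.$$

On a compact Riemann surface $X$, put $d^c=\frac1{2\pi}{\star}d$, so that $dd^c\log|z|=\delta_0$. A \emph{unit form} is a holomorphic $1$-form $\beta$ for which $\mu_\beta=\frac i2\beta\wedge\bar\beta$ has mass $1$. We fix an orthonormal basis $\beta_1,\dots,\beta_g$ of holomorphic forms and put $\mu=\frac1g\sum_j\mu_{\beta_j}$. The Arakelov Green function $G$ is symmetric and satisfies
$$dd^cG(P,\cdot)=\mu-\delta_P,\qquad \int_XG(P,\cdot)\,\mu=0.$$
For a coordinate $z$ vanishing at $P$, the Arakelov metric is given by
$$\log\|dz(P)\|_{\mathrm{Ar}}=\lim_{x\to P}\big(G(P,x)+\log|z(x)|\big).$$

\part{Arithmetic Estimates}

In this part we deduce Theorem \ref{main intro} from Theorem \ref{disc intro}.

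\section{Preliminaries}\label{prelim}

Until \S\ref{completion}, $K$ is a number field and $C$ is a curve of genus $g\ge2$ over $K$. We assume that $C$ has split semistable reduction and carries a line bundle $\alpha_0$ with $(2g-2)\alpha_0\cong\omega$. The letter $v$ runs over the embeddings $K\to\CC$ and the finite primes. At a finite prime with residue field of order $N_v$, a uniformizer has absolute value $N_v^{-1}$. Heights are not divided by $[K:\QQ]$. For an adelic line bundle $\overline L$, we write $\overline L(c)$ for its twist by an adelic line bundle of degree $c$ on $\mathrm{Spec}\,K$.

\subsection{Heights and admissible metrics}

References for this subsection are \cite{Zha93,Zha95} and \cite[\S2, Appendix A]{YuanBog}.

Let $\overline\Theta$ be twice a symmetric theta bundle on $J$, rigidified at the origin, with its canonical metric. It is nef. Its height $|x|^2=\langle x,x\rangle$ makes $J(K)\otimes\RR$ a Euclidean space. We apply this notation to points of $C$ through $\iota(P)=P-\alpha_0$.

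Let $\bar\omega_a$ be the admissible canonical bundle and $G_v$ the admissible Green function at $v$. At an embedding they are the Arakelov metric and Green function. Put
$$w=\frac{\bar\omega_a^2}{4g(g-1)},\qquad \xi=\frac{\bar\omega_a}{2g-2}.$$
The admissible pairing satisfies the Hodge index formula $\langle P,Q\rangle=-(P-\xi,Q-\xi)_a$ and the adjunction formula $(P,P)_a=-h_{\bar\omega_a}(P)$. Expanding gives, for $P\ne Q$ in $C(K)$,
\begin{align}
h_{\bar\omega_a}(P)&=\frac{g-1}{g}|P|^2+w,\label{omega}\\
\sum_vG_v(P,Q)&=\frac{|P|^2+|Q|^2}{2g}-\langle P,Q\rangle-w.\label{mumford}
\end{align}
The bundle $\overline M=\iota^*\overline\Theta$ is admissible, and its underlying $\QQ$-line bundle is $\frac g{g-1}\omega$. By \eqref{omega} it is therefore $\frac g{g-1}\bar\omega_a(-w)$, so
\begin{equation}\label{M}
\deg M=2g,\qquad \overline M^2=4g^2w.
\end{equation}

\subsection{Four quoted theorems}\label{quoted}

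At an embedding $v$, put $\varphi_v=\varphi(C_v(\CC))$; a formula for it is recalled in \S\ref{sec energy}. At a finite prime, put $\varphi_v=\varphi(\Gamma_v)\log N_v$, where $\varphi(\Gamma_v)$ is Zhang's invariant \cite{Zha10} of the polarized reduction graph.

\begin{thm}[{Cinkir \cite[Theorem 2.11]{Cin}}]\label{cinkir}
The total length of $\Gamma_v$ is at most $30\,\varphi(\Gamma_v)$.
\end{thm}

\begin{thm}[{Wilms \cite[Theorem 1.2]{Wil22}}]\label{wilms}
One has $\bar\omega_a^2\ge\frac{g-1}{2g+1}\sum_v\varphi_v$.
\end{thm}

\begin{thm}[{Yuan \cite[Theorem 2.2]{Yuan08}}]\label{siu}
If $\overline A,\overline B$ are nef adelic $\QQ$-line bundles on $C^2$, then
$$\widehat{\mathrm{vol}}(\overline A-\overline B)\ge\overline A^3-3\overline A^2\overline B.$$
In particular, if the right side is positive, some positive multiple of $\overline A-\overline B$ has a nonzero section of supremum norm at most $1$ at every $v$.
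\end{thm}

\begin{thm}[Dyson's lemma, Vojta \cite{Voj89}]\label{dyson}
Let $L$ be a line bundle on $C^2$ of degree $m_1>0$ on $C\times\{\mathrm{pt}\}$ and $m_2>0$ on $\{\mathrm{pt}\}\times C$. Expand a nonzero section at a point as $\sum a_{e_1e_2}z_1^{e_1}z_2^{e_2}$, using a local frame and local coordinates on the factors. Then $t=\min\{e_1/m_1+e_2/m_2:a_{e_1e_2}\ne0\}$ satisfies
$$\min\{t,1\}^2\le\frac{L^2}{m_1m_2}+(2g-1)\frac{m_2}{m_1}.$$
\end{thm}

Put $T_v=5000g^3\varphi_v$. Then $T_v\ge0$ for all $v$, and $T_v\ge2500g^3$ at an embedding by Theorem \ref{disc intro}. Theorem \ref{wilms} gives $\sum_v\varphi_v\le4g(2g+1)w\le10g^2w$. Hence $w>0$ and
\begin{equation}\label{sumT}
\sum_vT_v\le5\cdot10^4g^5w.
\end{equation}

\subsection{Discs at all places}

At a finite prime, a point $P\in C(K)$ extends to a section through the smooth locus of the minimal regular model. The \emph{disc at $P$} is then its residue disc in $C(\overline K_v)$, with a local equation $z$ of the section as coordinate.

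\begin{prop}\label{all discs}
For every $v$ and every $P\in C(K)$ there is a disc at $P$ with $\log\|dz(P)\|_v\le T_v$, where the norm is that of $\bar\omega_a$.
\end{prop}

\begin{proof}
At an embedding this is Theorem \ref{disc intro}. At a finite prime, let $g_v$ be the Green function of the admissible probability measure $\mu_v$ on $\Gamma_v$. It is a positive semidefinite kernel. If $P\ne Q$ reduce to the vertices $p,q$, the definition of the admissible metrics gives
\begin{equation}\label{graph}
\log\|dz(P)\|_v=g_v(p,p)\log N_v,\qquad G_v(P,Q)\ge g_v(p,q)\log N_v.
\end{equation}
The effective resistance $g_v(p,p)-2g_v(p,y)+g_v(y,y)$ is at most the total length of $\Gamma_v$. Integrating against $\mu_v(y)$ shows the same for $g_v(p,p)$. Now apply Theorem \ref{cinkir}.
\end{proof}

\begin{lem}\label{series}
Let $\beta$ be a unit form and $(U,z)$ a disc in a compact Riemann surface. For $0<r<1$ and $|z|\le1/2$,
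$$\mu_\beta\{|z|<r\}\le r^2\mu_\beta(U),\qquad \pi\Big|\int_0^z\beta\Big|^2\le\frac13.$$
\end{lem}

\begin{proof}
Write $\beta=d\sum_{k\ge1}c_kz^k$. Then $\mu_\beta\{|z|<r\}=\pi\sum k|c_k|^2r^{2k}$, which gives the first bound. It also gives $\pi\sum|c_k|^2\le1$, and the second bound follows by Cauchy--Schwarz.
\end{proof}

\section{Quantitative Vojta inequality}

\begin{thm}\label{vojta}
If $P,Q\in C(K)$ satisfy $|P|\ge V\sqrt w$ and $|Q|\ge V|P|$, then
$$|\langle P,Q\rangle|\le\varepsilon\,|P|\,|Q|.$$
\end{thm}

For the proof, choose an integer $s$ with $|s|=\lfloor|Q|/(\sqrt g\,|P|)\rfloor$ and $s\langle P,Q\rangle\ge0$. Then $|s|\ge10^5g$. Put
$$H=\frac{|Q|^2}{g}\ge s^2|P|^2,\qquad \delta=10^{-6}g^{-2},\qquad\lambda=1-\frac{1+\delta}{g}\in(0,1).$$
Let $\overline A_s$ be the pull-back of $\overline\Theta$ under the map $C^2\to J$, $(x,y)\mapsto s\iota(x)-\iota(y)$. Let $\overline M_1,\overline M_2$ be the pull-backs of $\overline M$ from the two factors. These bundles are nef. Our Vojta bundle is
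$$\overline L=\overline A_s-\lambda\overline M_2,$$
and its height satisfies
\begin{equation}\label{hL}
h_{\overline L}(P,Q)=|sP-Q|^2-\lambda|Q|^2\le(2+\delta)H-2|s\langle P,Q\rangle|.
\end{equation}

Let $\Delta^\circ$ be the diagonal minus one fiber of each projection. It is orthogonal to the fibers and has square $-2g$. Numerically $A_s=s^2M_1+M_2+2s\Delta^\circ$, so the two degrees and the square of $L$ are
\begin{equation}\label{degrees}
m_1=2gs^2,\qquad m_2=2(1+\delta),\qquad L^2=8g\delta s^2.
\end{equation}

\subsection{A small section}

\begin{lem}\label{small}
Put $c=5\cdot10^6g^4s^2w$. For some $k\ge1$, the bundle $kL$ has a nonzero section $\sigma$ with
$$\sum_v\log\|\sigma\|_{v,\sup}\le kc.$$
\end{lem}

\begin{proof}
The parallelogram law for canonical metrics gives $\overline A_s+\overline A_{-s}=2s^2\overline M_1+2\overline M_2$. Intersection numbers of nef bundles are non-negative, so by \eqref{M},
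$$\overline A_s^2\,\overline M_2\le(2s^2\overline M_1+2\overline M_2)^2\,\overline M_2=32g^3(s^4+2s^2)w<40g^3s^4w=cL^2.$$
Since $M_2^2=0$, it follows that
$$\overline A_s(c)^3-3\lambda\overline A_s(c)^2\,\overline M_2=\overline A_s^3-3\lambda\overline A_s^2\,\overline M_2+3cL^2>0.$$
Apply Theorem \ref{siu} to $\overline L(c)=\overline A_s(c)-\lambda\overline M_2$.
\end{proof}

\subsection{The leading coefficient}

Apply Theorem \ref{dyson} to $\sigma$ at $(P,Q)$. By \eqref{degrees}, its right side is at most $2\delta+2/s^2\le4\delta$. Thus a pair $(e_1,e_2)$ attaining the minimum satisfies $e_1/m_1+e_2/m_2\le0.002k/g$. We have $m_2\le m_1$ and $m_1|P|^2\le m_2|Q|^2$, so
\begin{equation}\label{index}
e_1+e_2\le0.004\,ks^2,\qquad e_1|P|^2+e_2|Q|^2\le0.0041\,kH.
\end{equation}
If $\tau$ is the frame of $kL$ used in the expansion, put
$$\sigma^\circ=a_{e_1e_2}\,\tau\otimes dz_1^{\otimes e_1}\otimes dz_2^{\otimes e_2}\ \in\ (kL+e_1p_1^*\omega+e_2p_2^*\omega)|_{(P,Q)}.$$
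No other monomial of the expansion divides $z_1^{e_1}z_2^{e_2}$. Hence this nonzero vector is independent of $\tau,z_1,z_2$, and we may choose them separately at each $v$.

\begin{lem}\label{cauchy}
For every $v$, one has $\log\|\sigma^\circ\|_v\le\log\|\sigma\|_{v,\sup}+ks^2T_v$.
\end{lem}

\begin{proof}
Let $z_1,z_2$ be the coordinates of the discs at $P,Q$ given by Proposition \ref{all discs}.

Let $v$ be finite. On each component of the N\'eron model of $J$, the canonical metric is a constant multiple of a model metric \cite[Chapter 11, \S5]{Lang}. By semistability this remains true for points over extensions of $K_v$. Our maps $C^2\to J$ extend to the product of the smooth loci, so $k\overline L$ has a frame of constant norm on the product of the two discs. The coefficients of a power series are bounded by its supremum on the open unit bidisc. Therefore
$$\log\|\sigma^\circ\|_v\le\log\|\sigma\|_{v,\sup}+(e_1+e_2)T_v,$$
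which suffices by \eqref{index}.

Let $v$ be an embedding. Uniformize $J_v(\CC)$ by $\CC^g$, using the integrals of $\beta_1,\dots,\beta_g$. The curvature of $\overline\Theta$ is $\pi\,dd^c\|\zeta\|^2$. So for each $\zeta_0\in\CC^g$, its pull-back to $\CC^g$ has a holomorphic frame of norm $\exp(-\pi\|\zeta-\zeta_0\|^2)$. On the product of the discs we obtain a frame $\tau$ of $kL$ with
$$-\log\|\tau\|=k\pi\big(\|s\zeta_1-\zeta_2\|^2-\lambda\|\zeta_2\|^2\big),\qquad\zeta_j=\int_0^{z_j}(\beta_1,\dots,\beta_g).$$
Lemma \ref{series}, applied to all unit forms, gives $\pi\|\zeta_j\|^2\le1/3$ for $|z_j|\le1/2$. On this smaller bidisc $-\log\|\tau\|\le k(|s|+1)^2/3\le ks^2$, while $\|\tau\|=1$ at the center. Cauchy's inequality gives
$$\log\|\sigma^\circ\|_v\le\log\|\sigma\|_{v,\sup}+ks^2+(e_1+e_2)(\log2+T_v).$$
We conclude by \eqref{index} and $T_v\ge2$.
\end{proof}

\subsection{Completion of the proof}

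Sum Lemma \ref{cauchy} over $v$, and use Lemma \ref{small} and \eqref{sumT}. Since $s^2w\le H/V^2$, we get
$$kh_{\overline L}(P,Q)+e_1h_{\bar\omega_a}(P)+e_2h_{\bar\omega_a}(Q)=-\sum_v\log\|\sigma^\circ\|_v\ge-3\cdot10^6g^5ks^2w\ge-0.0002\,kH.$$
By \eqref{omega}, $h_{\bar\omega_a}(P)\le|P|^2$ and $h_{\bar\omega_a}(Q)\le|Q|^2$. Now \eqref{hL} and \eqref{index} give $2|s\langle P,Q\rangle|\le2.005H$. As $|s|\ge0.999|Q|/(\sqrt g\,|P|)$, Theorem \ref{vojta} follows. \qed

\section{Quantitative Bogomolov inequality}

Recall that $n=10^5g^5$.

\begin{thm}\label{bogomolov}
Any $n$ distinct points $P_1,\dots,P_n\in C(K)$ satisfy
$$\Big|\frac1n\sum_jP_j\Big|^2+\frac w3\le\frac{1.001}{g}\cdot\frac1n\sum_j|P_j|^2.$$
\end{thm}

The local input is an inequality of Faltings--Elkies type (cf.\ \cite{Fal84}). We prove it by the standard device of spreading point masses over circles, used for instance in \cite{FRL}.

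\begin{lem}\label{FE}
For every $v$, one has $\sum_{j\ne k}G_v(P_j,P_k)\ge-1.2\,nT_v$.
\end{lem}

\begin{proof}
At a finite prime, use \eqref{graph}, the inequality $\sum_{j,k}g_v(p_j,p_k)\ge0$, and Proposition \ref{all discs}.

At an embedding, take the disc at $P_j$ from Proposition \ref{all discs}. Let $\nu_j$ be the uniform probability measure on the circle $|z_j|=r$, where $r=n^{-1/2}$. By Lemma \ref{series},
$$\int_{|z_j|<r}\log\frac r{|z_j|}\,\mu=\int_0^r\mu\{|z_j|<t\}\frac{dt}t\le\frac1{2n}.$$
Since $dd^cG(\cdot,y)=\mu-\delta_y$, Jensen's formula gives
$$\int G(\cdot,y)\,\nu_j\le G(P_j,y)+\frac1{2n}\quad(y\ne P_j),\qquad
\int G(\cdot,P_j)\,\nu_j\le T_v-\log r+\frac1{2n}.$$
Thus $\iint G\,\nu_j\nu_k$ is at most $G(P_j,P_k)+1/n$ for $j\ne k$, and at most $T_v+\frac12\log n+1/n$ for $j=k$. The sum of all these integrals is the Dirichlet energy of the Lipschitz function $\sum_j\int G(\cdot,y)\nu_j(y)$, so it is non-negative. Hence
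$$\sum_{j\ne k}G(P_j,P_k)\ge-n\big(T_v+\tfrac12\log n+1\big).$$
Finally, $\frac12\log n+1\le500g^3\le T_v/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bogomolov}]
Sum \eqref{mumford} over all ordered pairs of distinct points. Lemma \ref{FE} and \eqref{sumT} give
$$\Big(\frac{n-1}g+1\Big)\sum_j|P_j|^2-\Big|\sum_jP_j\Big|^2-n(n-1)w\ge-0.6\,n^2w.$$
Divide by $n^2$.
\end{proof}

\begin{cor}\label{cone}
Let $r>0$, and let $x\in J(K)\otimes\RR$ be a unit vector. Each of the sets
$$\{P\in C(K):|P|\le\sqrt w/2\},\qquad\{P\in C(K):r\le|P|\le1.1r,\ \langle P,x\rangle\ge\varepsilon|P|\}$$
has fewer than $n$ elements.
\end{cor}

\begin{proof}
For the first set this is immediate from Theorem \ref{bogomolov}. Suppose the second contains $n$ points, and let $m\ge r$ be the mean of their norms. The variance of the norms is at most $(0.05r)^2$, so their mean square is at most $1.0025m^2$. Projecting to $x$ shows that $|\frac1n\sum P_j|^2\ge\varepsilon^2m^2>1.01m^2/g$. This contradicts Theorem \ref{bogomolov}.
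\end{proof}

\section{Counting points}

\subsection{Nearly orthogonal vectors}

The first argument below is a crude form of Rankin's bound \cite{Ran}. The second is the rank argument of \cite{Wel,Alon}.

\begin{lem}\label{packing}
Let $x_1,\dots,x_N\in\RR^d$ be unit vectors with $|\langle x_j,x_k\rangle|\le\varepsilon$ for $j\ne k$. Then
$$N\le10^5g^{1.7}\,b(g)^{d-1}.$$
\end{lem}

\begin{proof}
For $2\le g\le100$ we have $\log g/\sqrt g\ge5/12$, so $b(g)=1+5/(4\sqrt g)$. It is therefore enough to prove the bound with the first base for all $g$, and with the second base for $g\ge100$.

\emph{The first base.} Put $y=g^{-1/2}$ and $a=1.01y$. Consider the caps $\langle x,x_j\rangle\ge\sqrt a$ on the unit sphere. If $m$ of them share a point, the squared length of the sum of their centers lies between $m^2a$ and $m+m^2\varepsilon$. So $m\le200/y$.

Each cap projects onto a ball of radius $\sqrt{1-a}$ in $\RR^{d-1}$. The area of the sphere is at most $2d$ times the volume of the unit ball of $\RR^{d-1}$. Comparing areas, and using Bernoulli's inequality $d\le(200/y)(1+y/200)^{d-1}$, we get
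$$N\le\frac{400\,d}{y}(1-a)^{-\frac{d-1}2}\le8\cdot10^4g\left(\frac{1+y/200}{\sqrt{1-1.01y}}\right)^{d-1}.$$
The expression in parentheses is convex in $y$. It equals $1$ at $y=0$ and is less than $1.88<1+5/(4\sqrt2)$ at $y=1/\sqrt2$. Hence it is at most $1+5y/4$.

\emph{The second base.} Let $g\ge100$ and $N\ge1$. Let $l\ge0$ be the largest integer with $\varepsilon^{-2l}\le N$. The Gram matrix $B=(\langle x_j,x_k\rangle^l)$ of the symmetric tensors $x_j^{\otimes l}$ has rank at most $D=\binom{d+l-1}{l}$. Therefore
$$N^2=(\tr B)^2\le D\,\tr(B^2)\le D(N+N^2\varepsilon^{2l})\le2DN^2\varepsilon^{2l}.$$
Put $t=e\varepsilon^2<2.746/g$. The binomial series gives $Dt^l\le(1-t)^{-d}$. Hence $e^l\le2(1-t)^{-d}\le2e^{2.79d/g}$, and
$$N<g^{l+1}\le g^{1.7}\exp\Big(2.79\,d\,\frac{\log g}g\Big)\le g^{1.7}\Big(1+\frac{3\log g}g\Big)^d\le2g^{1.7}\Big(1+\frac{3\log g}g\Big)^{d-1}.$$
Here we used $(\log g)/g\le0.047$ and $e^{2.79x}\le1+3x$ on $[0,0.047]$.
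\end{proof}

\subsection{Proof of the main theorem}\label{completion}

\begin{thm}[Theorem \ref{main intro}]\label{main}
For $K$ of characteristic $0$ and $C,\alpha,\Lambda$ as in the introduction,
$$\#((C(K)-\alpha)\cap\Lambda)\le10^{13}g^7\,b(g)^{\rk(\Lambda)}.$$
\end{thm}

\begin{proof}
It suffices to bound every finite set $\Sigma\subset C(K)$ with $\Sigma-\alpha\subset\Lambda$. The differences of points of $\Sigma$ generate a group of rank at most $\rk(\Lambda)$. Spread $C$ out to a smooth projective curve over a finitely generated $\QQ$-subalgebra of $K$, so that $\Sigma$ becomes a set of disjoint sections. Specialize at a closed point. The points stay distinct, and all relations among their differences persist. After a finite extension we are in the setting of \S\ref{prelim}, and $\iota(\Sigma)$ spans a space of dimension at most $\rk(\Lambda)+1$.

Discard the points with $|P|\le\sqrt w/2$. There are fewer than $n$ of them, by Corollary \ref{cone}. Then repeat the following step until no point remains: select a remaining point $Q$ of largest norm, and discard all remaining $P$ with $|\langle P,Q\rangle|>\varepsilon|P||Q|$, including $Q$. If $N$ is the number of steps, Lemma \ref{packing} applied to the vectors $Q/|Q|$ gives
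$$N\le10^5g^{1.7}\,b(g)^{\rk(\Lambda)}.$$

By Theorem \ref{vojta}, a point $P$ discarded together with $Q$ satisfies
$$|P|\in\big[\sqrt w/2,\ V\sqrt w\big]\cup\big[|Q|/V,\ |Q|\big].$$
Each of these two intervals is covered by
$$\lceil\log_{1.1}(2V)\rceil\le130+32\log g\le130g^{1/4}$$
intervals of the form $[r,1.1r]$. Corollary \ref{cone} with $x=\pm Q/|Q|$ shows that each step discards at most $520g^{1/4}n$ points. Altogether
$$\#\Sigma\le n+520g^{1/4}nN\le521\cdot10^{10}g^{6.95}\,b(g)^{\rk(\Lambda)}\le10^{13}g^7\,b(g)^{\rk(\Lambda)}.\qedhere$$
\end{proof}

\part{Analytic Estimates}

It remains to prove Theorem \ref{disc intro}. Let $X$ be a compact Riemann surface of genus $g\ge2$, and write $\varphi=\varphi(X)$. From Part I we use only the elementary Lemma \ref{series}.

\section{Zhang's \texorpdfstring{$\varphi$}{phi}-invariant as an energy}\label{sec energy}

For a Lipschitz function $f$ on $X$, put $D(f)=\int_Xdf\wedge d^c\bar f$. For a matrix of functions, let $D$ be the sum over the entries. Define the hermitian matrices
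$$\Omega=\Big(\frac i2\beta_j\wedge\bar\beta_k\Big)_{j,k},\qquad\Phi(x)=\int_XG(x,\cdot)\,\Omega,$$
so that $dd^c\Phi=\mu I-\Omega$. Zhang's formula \cite[Proposition 2.5.3]{Zha10} reads
$$\varphi=2\sum_{j,k}\iint G(x,y)\,\Omega_{jk}(x)\,\overline{\Omega_{jk}(y)}=2D(\Phi).$$

\begin{lem}\label{energy}
\begin{enumerate}
\item[(1)] For unit forms $\beta,\beta'$ and a real Lipschitz function $f$,
$$\int_Xf\,(\mu_\beta-\mu_{\beta'})\le\sqrt{\varphi\,D(f)}.$$
\item[(2)] \textup{(Wilms \cite{Wil26})} One has $\varphi\ge(g-1)/2$.
\end{enumerate}
\end{lem}

\begin{proof}
For a Lipschitz function $F$ with values in hermitian matrices, Stokes' theorem and Cauchy--Schwarz give
$$\int_X\tr\big(F(\Omega-\mu I)\big)=\int_X\tr(dF\wedge d^c\Phi)\le\sqrt{\varphi\,D(F)/2}.$$

For (1), write $\mu_\beta=\tr(E\Omega)$ and $\mu_{\beta'}=\tr(E'\Omega)$ with constant orthogonal projectors $E,E'$ of rank one. Take $F=f\cdot(E-E')$. It has trace zero, and $D(F)\le2D(f)$.

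For (2), take $F=\Omega/(g\mu)$, the rank one projector defined by the canonical map. The left side is $g-1$. Writing $\beta_j=f_j\,dz$, the usual formula for the Fubini--Study form gives $\tr(dF\wedge d^cF)=dd^c\log\sum_j|f_j|^2$. Thus $D(F)=2\deg\omega=4(g-1)$, and $(g-1)^2\le2\varphi(g-1)$.
\end{proof}

\section{Existence of large discs}

\begin{thm}[Theorem \ref{disc intro}]\label{disc}
At every $P\in X$ there is a disc with $\log\|dz(P)\|_{\mathrm{Ar}}\le5000g^3\varphi$.
\end{thm}

\subsection{Decomposition into flat cylinders}

Since $G(P,\cdot)$ has mean zero, there is $Q\ne P$ with $G(P,Q)\le0$. The function
$$u=G(P,\cdot)-G(Q,\cdot):X\setminus\{P,Q\}\longrightarrow\RR$$
is harmonic and proper, and $\int u\,\mu=0$. The meromorphic form $du+i{\star}du$ has exactly two poles, both simple, so it has $2g$ zeros. Thus $u$ has at least one and at most $2g$ critical values. Let $t_-$ and $t_+$ be the smallest and the largest. Let $\ell$ be the largest gap between consecutive critical values, with $\ell=0$ if there is only one. Then $t_+-t_-\le(2g-1)\ell$.

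Let $(a,b)$ be an interval without critical values. Each component of $u^{-1}(a,b)$ is a cylinder $(a,b)\times\RR/2\pi\rho\ZZ$, with holomorphic coordinate $u+i\theta$, where $d\theta={\star}du$. By the residue theorem, the numbers $\rho$ of the components add up to $1$.

Over $(t_+,\infty)$ there is just one component, as one sees near $P$. So $\{u>t_+\}$, including $P$, is a disc at $P$ with coordinate $z=e^{t_+-u-i\theta}$. It satisfies
\begin{equation}\label{radius}
\log\|dz(P)\|_{\mathrm{Ar}}=t_++G(Q,P)\le t_+.
\end{equation}
Likewise $\{u<t_-\}$ is a disc at $Q$.

Let $\beta$ be a unit form. By Lemma \ref{series} for these two discs, the set where $u$ is at distance more than $s$ from $[t_-,t_+]$ has $\mu_\beta$-measure at most $e^{-2s}$. Hence
\begin{equation}\label{moment}
\int_X|u-t|\,\mu_\beta\le(2g-1)\ell+\frac12\qquad(t_-\le t\le t_+).
\end{equation}
Averaging over $\beta_1,\dots,\beta_g$ gives $t_+=\int(t_+-u)\mu\le(2g-1)\ell+\frac12$. By \eqref{radius} and $\varphi\ge1/2$, Theorem \ref{disc} follows from the next statement.

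\begin{prop}\label{gap}
One has $\ell\le2500g^2\varphi$.
\end{prop}

We will find two unit forms distributed differently along a longest cylinder, and apply Lemma \ref{energy}(1). The following lemma supplies forms with little mass there. By \emph{$A$-cycles} of a surface with boundary we mean the first half of a symplectic homology basis of the surface obtained by capping its boundary circles.

\begin{lem}\label{decay}
Let $f:X\to[0,l]$ be continuous. Suppose that for $0<s<l$, the set $Y_s=\{f\ge s\}$ is bounded by regular level circles of $u$, near each of which $f=\pm u+\mathrm{const}$. Let $\beta$ be a unit form whose periods vanish on the boundary circles and on a system of $A$-cycles of each $Y_s$. Then $\int_Xf\mu_\beta\le1/2$.
\end{lem}

\begin{proof}
Put $m(s)=\mu_\beta(Y_s)$. Near each boundary circle write $\beta=dF$, where $F$ has mean zero on the circle. In Riemann's bilinear relation for $Y_s$ the period terms vanish, so $m(s)=\frac i2\int_{\partial Y_s}F\,d\bar F$. Each circle has length at most $2\pi$. Cauchy--Schwarz and Wirtinger's inequality give
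$$m(s)\le\frac12\int_{\partial Y_s}|\partial_\theta F|^2\,|d\theta|=-\frac12m'(s).$$
Therefore $\int f\mu_\beta=\int_0^lm(s)\,ds\le1/2$.
\end{proof}

In proving Proposition \ref{gap} we may assume $\ell\ge100$, since $\varphi\ge1/2$. Choose consecutive critical values $a<b$ with $b-a=\ell$. Put $t=(a+b)/2$ and
$$X_+=\{u\ge t\}\ni P,\qquad X_-=\{u\le t\}\ni Q.$$

\subsection{Separating case}

Suppose that $u^{-1}(a,b)$ is a single cylinder. Then $X_+$ and $X_-$ are connected and have one boundary circle. By the Poincar\'e--Hopf theorem, twice the genus of $X_\pm$ is the number of critical points of $u$ in it, counted with multiplicity. As $a$ and $b$ are critical values, both genera are positive. So both are at most $g-1$.

We can therefore choose a unit form $\beta$ with zero periods on $A$-cycles of $X_-$, and a unit form $\beta'$ with zero periods on $A$-cycles of $X_+$. Their periods on the separating circle vanish as well. Put $f=\min\{\max\{u-a,0\},\ell\}$, so that $D(f)=\ell$. Lemma \ref{decay} gives
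$$\int f\mu_{\beta'}\le\frac12,\qquad\int(\ell-f)\mu_\beta\le\frac12.$$
By Lemma \ref{energy}(1), $\ell-1\le\sqrt{\varphi\ell}$. Hence $\ell\le\varphi+2\le5\varphi$.

\subsection{Non-separating case}

Suppose that $u^{-1}(a,b)$ has several components. Choose one, $S$, with $\rho\le1/2$, and let $\gamma=S\cap\{u=t\}$. We first construct a unit form with a large period on $\gamma$.

Let $\chi$ be a smooth function of $u$ on $S$, equal to $0$ near $u=a$ and to $1$ near $u=b$. Extend $d\chi$ by zero to a closed form on $X$. Let $\eta=d\chi+dh$ be the real harmonic form in its class. It has the harmonic primitives
$$h_-=h+\chi\ \text{ on }X_-,\qquad h_+=h+(\chi-1)\ \text{ on }X_+,$$
where $\chi$ and $\chi-1$ are respectively extended by zero. On $\{u=t\}$, the difference $h_--h_+$ is the indicator function of $\gamma$. Its variance for the probability measure $\nu=d\theta/2\pi$ on $\{u=t\}$ is $\rho(1-\rho)$.

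For a smooth function $F$ on $X_+$, Green's formula says
$$\int F\,\nu=F(P)+\int_{X_+}|u-t|\,dd^cF,$$
and similarly on $X_-$ with $Q$. Applying this to $h_\pm$ and $h_\pm^2$ gives
$$\Var_\nu(h_\pm)=\frac1\pi\int_{X_\pm}|u-t|\,\eta\wedge{\star}\eta.$$
Consequently
\begin{equation}\label{variance}
\frac\rho2\le\rho(1-\rho)\le2\Var_\nu(h_-)+2\Var_\nu(h_+)=\frac2\pi\int_X|u-t|\,\eta\wedge{\star}\eta.
\end{equation}
In particular $q=\int_X\eta\wedge{\star}\eta$ is positive. Then $\beta=(\eta+i{\star}\eta)/\sqrt q$ is a unit form with $\mu_\beta=\eta\wedge{\star}\eta/q$. By \eqref{moment}, the last integral in \eqref{variance} is at most $2g\ell q$. Thus $q\ge\pi\rho/(8g\ell)$.

Since ${\star}\eta$ is closed, $q=\int_Xd\chi\wedge{\star}\eta=\int_\gamma{\star}\eta$. So the period of $\beta$ on every level circle of $S$ has absolute value at least $\sqrt q$. Write $\beta=B\,d(u+i\theta)$ on $S$. On each such circle, Cauchy--Schwarz gives
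\begin{equation}\label{density}
\int|B|^2\,d\theta\ge\frac q{2\pi\rho}\ge\frac1{16g\ell}.
\end{equation}

Now let $f=\min\{u-a,b-u\}$ on $S$ and $f=0$ elsewhere. Then $D(f)=\rho\ell\le\ell/2$, and \eqref{density} gives
$$\int f\mu_\beta\ge\frac{\ell^2}4\cdot\frac1{16g\ell}=\frac\ell{64g}.$$
As $g\ge2$, there is a unit form $\beta'$ with $\int_\gamma\beta'=0$. The sets $\{f\ge s\}$ are cylinders, so Lemma \ref{decay} gives $\int f\mu_{\beta'}\le1/2$. By Lemma \ref{energy}(1) and $\varphi\ell/2\ge25$,
$$\frac\ell{64g}\le\frac12+\sqrt{\varphi\ell/2}\le1.1\sqrt{\varphi\ell/2}.$$
Hence $\ell\le\frac12(70.4)^2g^2\varphi\le2500g^2\varphi$. This proves Proposition \ref{gap}, and with it Theorem \ref{disc}. \qed

\end{document}
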